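# Levi-Civita and Chern connections for noncommutative Kähler manifolds and their Galois deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider factorizable complex structures on arbitrary $*$-differential calculi. We prove that the sum of the Chern connections on the $(1,0)$- and $(0,1)$-forms is torsionless exactly when the two fundamental forms of the metric are closed, and that no other connection preserving the complex structure can be Levi-Civita. Metric compatibility is a separate condition, which can fail for a Kähler metric. These properties are invariant under deformation by any $*$-Galois object, which extends a theorem of Bhowmick and Ghosh on unitary cocycles. For the Heckenberger–Kolb calculi and all their unitary Galois deformations, every metric is automatically covariant and the one-forms carry exactly one bimodule connection. It is the Levi-Civita connection of every metric.

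## 1. Introduction

In noncommutative geometry a Levi-Civita connection need not exist and need not be unique, so positive results usually concern a restricted class of calculi. Examples are the Koszul formula of [BGL] and the criterion of Mesland and Rennie [MR1]. We use the framework of bimodule connections [BM1]. There, existence is known for quantum projective spaces [Mat2] and for the Heckenberger–Kolb calculi on all irreducible quantum flag manifolds [BGKO].

The last result comes from complex geometry. A Hermitian metric on a complex manifold is Kähler precisely when its Chern connection is its Levi-Civita connection [Huy, Section 4.A]. Noncommutative complex structures [BS], Chern connections [BM1] and Kähler structures [OB] are all available, so one may ask how much of this theorem survives.

Let $\Omega^{(\bullet,\bullet)}$ be a factorizable complex structure on a $*$-algebra $B$, and put $\Omega^+=\Omega^{(1,0)}$ and $\Omega^-=\Omega^{(0,1)}$. Let $(g,(\,,\,))$ be a real metric with
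$$(\Omega^+,\Omega^+)=(\Omega^-,\Omega^-)=0. \tag{1.1}$$
Then $\Omega^+$ and $\Omega^-$ carry Chern connections, whose sum we denote by $\nabla_{\rm Ch}$.

Bhowmick and Ghosh [BG, Theorem 6.6] assume that these data are covariant under a Hopf $*$-algebra, that $g$ has a unique covariant Levi-Civita connection, and that this connection is $\nabla_{\rm Ch}$. They conclude that the same holds after twisting by a unitary $2$-cocycle. The identity must therefore be known before twisting, and the Kähler condition plays no part in their theorem. Beggs and Majid [BM2] construct a doubled Chern connection without covariance. It is Levi-Civita if it is torsionless and $*$-preserving, and they leave both as hypotheses. This leads to the following question:

*When is $\nabla_{\rm Ch}$ a Levi-Civita connection, can there be another one, and which deformations preserve the answers?*

Our main result is Theorem 5.1. The metric has two fundamental forms $\kappa_\pm$, which agree if $g$ is quantum symmetric. With no symmetry group, we prove that
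$$\nabla_{\rm Ch}\text{ is torsionless}\iff d\kappa_+=d\kappa_-=0,$$
and that any Levi-Civita connection preserving $\Omega^\pm$ equals $\nabla_{\rm Ch}$. Metric compatibility leaves one further tensor $\mathfrak M$, with components of pure type only. It vanishes classically. In complex dimension one it vanishes exactly when two quantum dimensions are constant. Example 5.4 is a Kähler structure with no Levi-Civita connection at all, so this condition cannot be dropped.

In the covariant case we show that all these properties hold for a calculus if and only if they hold for its deformation by an arbitrary $*$-Galois object. Unitary cocycles are a special case. Deformation along monoidal equivalences was used earlier for actions [DV] and for spectral triples [DS].

Our application is to the Heckenberger–Kolb calculi. The uniqueness results of [DKOSS], [BGKO] and [BG, Theorem 6.17] are for covariant connections. The later works [BGG] and [Mat3] also deal with covariant metrics. For the Podleś sphere, [MR2] proves uniqueness among Hermitian torsion-free bimodule connections with a prescribed braiding. Theorem 5.5 removes all these restrictions, for every irreducible quantum flag manifold and every unitary Galois deformation of it: there is only one bimodule connection on the one-forms, and it is Levi-Civita for every metric. To our knowledge this is new even without deformation. It also covers quantum spheres acted on by free orthogonal quantum groups, which cocycles do not produce.

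Section 2 fixes notation and discusses dual connections. Section 3 introduces Galois deformations, and Section 4 studies $\nabla_{\rm Ch}$. The main theorem and the examples are in Section 5. Appendix A contains the commutant computation behind Theorem 5.5.

## 2. Preliminaries

Algebras are unital and over $\mathbb C$. The symbol $\otimes$ denotes the tensor product over the base algebra of the calculus under discussion. Tensor products over the ground field are written $\otimes_{\mathbb C}$.

### 2.1. Differential calculi, complex structures and metrics

A *$*$-differential calculus* on a $*$-algebra $B$ is a differential graded algebra $(\Omega^\bullet,\wedge,d)$ with $\Omega^0=B$, generated by $B$ and $dB$. It has an antilinear involution extending that of $B$, commuting with $d$, and satisfying $(\omega\wedge\eta)^*=(-1)^{|\omega||\eta|}\eta^*\wedge\omega^*$.

A *complex structure* is an algebra bigrading $\Omega^k=\bigoplus_{p+q=k}\Omega^{(p,q)}$ such that $(\Omega^{(p,q)})^*=\Omega^{(q,p)}$ and $d=\partial+\bar\partial$, with $\partial,\bar\partial$ of bidegrees $(1,0)$ and $(0,1)$. It is *factorizable* if the products
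$$\Omega^{(p,0)}\otimes\Omega^{(0,q)}\to\Omega^{(p,q)},\qquad \Omega^{(0,q)}\otimes\Omega^{(p,0)}\to\Omega^{(p,q)}$$
are bijective. We then write $\theta_\pm:\Omega^{(1,1)}\to\Omega^\pm\otimes\Omega^\mp$ for the inverses of $\wedge$.

A *metric* consists of an element $g=g^1\otimes g^2\in\Omega^1\otimes\Omega^1$ (summation understood) and a bimodule map $(\,,\,):\Omega^1\otimes\Omega^1\to B$ with
$$(\omega,g^1)g^2=\omega=g^1(g^2,\omega).$$
The element $g$ commutes with $B$ [BM1, Lemma 1.16]. The metric is *real* if $g^\dagger=g$, where $(\omega\otimes\eta)^\dagger=\eta^*\otimes\omega^*$. It is *quantum symmetric* if $\wedge g=0$. For a longer tensor $\xi$, the expressions $(\omega,\xi)$ and $(\xi,\omega)$ denote contraction of the two adjacent legs.

**Lemma 2.1.** *For a left $B$-module $M$, the map $\xi\mapsto(\,\cdot\,,\xi)$ is a bijection from $\Omega^1\otimes M$ onto the left $B$-linear maps $\Omega^1\to M$. The mirror statement holds for right modules.*

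*Proof.* The inverse is $\phi\mapsto g^1\otimes\phi(g^2)$. ∎

If (1.1) holds, the lemma shows that $g=g_++g_-$ with $g_\pm\in\Omega^\pm\otimes\Omega^\mp$. We define the *fundamental forms* and the *quantum dimensions* by
$$\kappa_\pm=\pm\sqrt{-1}\,(g_\pm^1\wedge g_\pm^2),\qquad \dim_\pm=(g^1_\pm,g^2_\pm).$$
They are self-adjoint if $g$ is real. Moreover, $\kappa_+=\kappa_-$ if and only if $g$ is quantum symmetric.

Let $A$ be a Hopf $*$-algebra. The calculus and its complex structure are *$A$-covariant* if $\Omega^\bullet$ is a bigraded left $A$-comodule $*$-algebra and $d$ is colinear. Colinear maps are also called covariant. A metric is covariant if $g$ is coinvariant and $(\,,\,)$ is colinear.

### 2.2. Connections

Left and right connections on $\Omega^1$ are linear maps $\nabla,D:\Omega^1\to\Omega^1\otimes\Omega^1$ satisfying, respectively,
$$\nabla(b\omega)=b\nabla\omega+db\otimes\omega,\qquad D(\omega b)=(D\omega)b+\omega\otimes db.$$
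They are *bimodule connections* if there are bimodule maps $\sigma,\sigma'$, called their braidings, with
$$\nabla(\omega b)=(\nabla\omega)b+\sigma(\omega\otimes db),\qquad D(b\omega)=bD\omega+\sigma'(db\otimes\omega).$$
Replacing $d$ by $\partial$ or $\bar\partial$ gives $\partial$- and $\bar\partial$-connections. "Connection" alone means left connection. We call $\nabla$ *type-preserving* if $\nabla\Omega^\pm\subseteq\Omega^1\otimes\Omega^\pm$, and $D$ type-preserving if $D\Omega^\pm\subseteq\Omega^\pm\otimes\Omega^1$.

The *torsion* of $\nabla$ is the left linear map $T=\wedge\nabla-d$. Its *cotorsion* [Maj] is $(d\otimes\mathrm{id}-\mathrm{id}\wedge\nabla)g$. A bimodule connection extends to $\Omega^1\otimes\Omega^1$ as $\nabla\otimes\mathrm{id}+(\sigma\otimes\mathrm{id})(\mathrm{id}\otimes\nabla)$. It is a *Levi-Civita connection* if $T=0$ and $\nabla g=0$.

### 2.3. Dual connections

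The following facts are essentially in [BM1, Chapters 3 and 8]. We prove them because we do not assume that $\sigma$ is invertible.

**Lemma 2.2.** *The equation*
$$d(\omega,\eta)=(\nabla\omega,\eta)+(\omega,\nabla^\vee\eta) \tag{2.1}$$
*defines a bijection $\nabla\mapsto\nabla^\vee$ from left to right connections on $\Omega^1$, with the following properties.*

1. *$\nabla^\vee g^1\otimes g^2+g^1\otimes\nabla g^2=0$.*
2. *If the calculus and metric are covariant, then $\nabla$ is covariant if and only if $\nabla^\vee$ is.*
3. *$\nabla$ is a bimodule connection if and only if $\nabla^\vee$ is. The braidings are related by $(\sigma(\omega\otimes\xi),\eta)=(\omega,\sigma^\vee(\xi\otimes\eta))$.*
4. *For a bimodule connection, $\mathfrak M:=\nabla-\sigma\nabla^\vee$ is right linear, and*
$$\nabla g=(\mathfrak M\otimes\mathrm{id})g, \tag{2.2}$$
$$(\mathrm{id}\otimes(\,,\,))\nabla(\omega\otimes\eta)=d(\omega,\eta)+(\omega,(\sigma^\vee\nabla-\nabla^\vee)\eta). \tag{2.3}$$

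*Proof.* For fixed $\eta$, the map $\omega\mapsto d(\omega,\eta)-(\nabla\omega,\eta)$ is left linear. Lemma 2.1 therefore defines $\nabla^\vee\eta$, and the Leibniz rule for $d$ makes $\nabla^\vee$ a right connection. The mirror argument gives the inverse construction
$$\nabla\omega=\big(d(\omega,g^1)-(\omega,\nabla^\vee g^1)\big)\otimes g^2. \tag{2.4}$$

Expanding $\nabla((\omega,g^1)g^2)$ and comparing with (2.4) gives $(\omega,\nabla^\vee g^1\otimes g^2+g^1\otimes\nabla g^2)=0$ for all $\omega$. This proves (1).

The bracket in (2.4) is right linear in $g^1$. So if $\nabla^\vee$ is covariant, (2.4) is a covariant map evaluated at the coinvariant element $g$. Together with the mirror argument, this proves (2).

Since $(\omega b,\eta)=(\omega,b\eta)$, equation (2.1) gives
$$(\nabla(\omega b)-(\nabla\omega)b,\eta)=(\omega,\nabla^\vee(b\eta)-b\nabla^\vee\eta).$$
With Lemma 2.1, this proves (3).

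Right linearity of $\mathfrak M$ follows from the Leibniz rules. Equation (2.2) follows from (1), and (2.3) follows from (3) and (2.1). ∎

By (1), the cotorsion equals $(T^\vee\otimes\mathrm{id})g$, where $T^\vee:=\wedge\nabla^\vee+d$ is right linear. So $\nabla$ is cotorsionless if and only if $T^\vee=0$. Likewise $\nabla g=0$ if and only if $\mathfrak M=0$.

Suppose that (1.1) holds. Then (2.1) shows that $\nabla$ is type-preserving if and only if $\nabla^\vee$ is. The same proof also matches left $\partial$-connections on $\Omega^\pm$ with right $\partial$-connections on $\Omega^\mp$, preserving covariance and the bimodule property. The same is true for $\bar\partial$.

## 3. Galois deformation of relative Hopf modules and differential calculi

**Definition 3.1.** A *$*$-Galois object* for a Hopf $*$-algebra $A$ is a nonzero right $A$-comodule $*$-algebra $Z$ for which the map
$$Z\otimes_{\mathbb C}Z\to Z\otimes_{\mathbb C}A,\qquad y\otimes_{\mathbb C}z\mapsto yz_{(0)}\otimes_{\mathbb C}z_{(1)},$$
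is bijective. Its coinvariant elements are then the scalars.

For a left $A$-comodule $M$, let $M_Z=Z\square_AM\subseteq Z\otimes_{\mathbb C}M$ be the cotensor product.

**Theorem 3.2** ([Ulb], [Sch]). *There is a Hopf algebra $A_Z$, coacting on $Z$ from the left, such that $M\mapsto M_Z$ is a monoidal equivalence from left $A$-comodules to left $A_Z$-comodules. The isomorphism $M_Z\otimes_{\mathbb C}N_Z\to(M\otimes_{\mathbb C}N)_Z$ multiplies the two $Z$-legs.*

In the deformed setting, covariance means $A_Z$-colinearity.

**Proposition 3.3.** *Let $\Omega^{(\bullet,\bullet)}$ be an $A$-covariant factorizable complex structure on $B$.*

1. *$\Omega_Z^\bullet$ is a covariant $*$-differential calculus on $B_Z$, with factorizable complex structure $(\Omega^{(p,q)})_Z$.*
2. *Deformation is a bijection on covariant metrics, on covariant connections and on covariant bimodule connections. It preserves (1.1) and reality, and it commutes with forming $\kappa_\pm$, $\nabla^\vee$, $T$, $T^\vee$ and $\mathfrak M$.*

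*Proof.* Give $Z\otimes_{\mathbb C}\Omega^\bullet$ the tensor product $*$-algebra structure and the differential $\mathrm{id}\otimes_{\mathbb C}d$. Both coactions are $*$-homomorphisms, so $\Omega_Z^\bullet$ is a bigraded differential $*$-subalgebra.

The equivalence is exact. Applying it to the surjections $B^{\otimes_{\mathbb C}(k+1)}\to\Omega^k$ shows that $B_Z$ and $dB_Z$ generate $\Omega_Z^\bullet$. For covariant bimodules $M,N$, the product $M\otimes N$ is the cokernel of a covariant map $M\otimes_{\mathbb C}B\otimes_{\mathbb C}N\to M\otimes_{\mathbb C}N$. Hence $M_Z\otimes N_Z\cong(M\otimes N)_Z$, and factorizability follows.

Under this identification $g_Z=1\otimes_{\mathbb C}g$, and $\dagger$ becomes $*\otimes_{\mathbb C}\dagger$. So reality is preserved. The metric axioms, (1.1), the Leibniz rules, (2.1) and the definitions of $\kappa_\pm,T,T^\vee,\mathfrak M$ are identities between covariant maps. A monoidal equivalence preserves and reflects them. ∎

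**Example 3.4.** Let $\gamma$ be a unitary $2$-cocycle on $A$. Twist $A$, as a left comodule $*$-algebra over itself, by the formulas of [BG, Section 3]. With the right coaction $\Delta$, the result is a $*$-Galois object $Z$ with $A_Z=A_\gamma$. The map $m\mapsto m_{(-1)}\otimes_{\mathbb C}m_{(0)}$ identifies the twisted bimodules, products and involutions of [BG] with ours.

**Example 3.5.** Let $A$ be a compact quantum group algebra. By [BDV, Section 3], every unitary fibre functor on its representation category has a linking $*$-algebra $Z$, which is a $*$-Galois object. We call these Galois objects *unitary*. We need three of their properties, all from [BDV]:

- $Z$ has a $C^*$-norm.
- Each irreducible comodule has finite multiplicity in $Z$.
- For each irreducible unitary corepresentation $(a_{jk})$, there is a unitary rectangular matrix $(X_{ik})$ over $Z$ with coaction $X_{ik}\mapsto\sum_jX_{ij}\otimes_{\mathbb C}a_{jk}$.

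Unitary cocycles give exactly the fibre functors that preserve dimensions; see [BDV, Section 4] and [DS, Section 4].

## 4. The sum of the Chern connections

In this section the complex structure is factorizable and the metric satisfies (1.1). No covariance is assumed.

### 4.1. A characterization without the involution

Put $\tau=-\theta_-\circ\wedge:\Omega^+\otimes\Omega^-\to\Omega^-\otimes\Omega^+$. Its inverse is $-\theta_+\circ\wedge$.

**Proposition 4.1.** *There is exactly one type-preserving connection $\nabla_{\rm Ch}$ for which $T$ and $T^\vee$ have no $(1,1)$-component. It is a bimodule connection, and it is covariant if the data are. Its braidings $\sigma$ and $\sigma^\vee$ preserve $\Omega^\pm\otimes\Omega^\pm$ and equal $\tau^{\pm1}$ on $\Omega^\pm\otimes\Omega^\mp$.*

*Proof.* Write a type-preserving connection as $\nabla'+\nabla''$, the sum of a $\partial$-connection and a $\bar\partial$-connection. Then $\nabla^\vee=\nabla'^\vee+\nabla''^\vee$. By factorizability, the $(1,1)$-components of $T$ and $T^\vee$ vanish if and only if
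$$\nabla''|_{\Omega^+}=\theta_-\bar\partial,\quad \nabla'|_{\Omega^-}=\theta_+\partial,\quad \nabla'^\vee|_{\Omega^-}=-\theta_-\partial,\quad \nabla''^\vee|_{\Omega^+}=-\theta_+\bar\partial. \tag{4.1}$$

The graded Leibniz rule shows that the four right-hand sides are bimodule connections of the required kinds, with braidings $\tau,\tau^{-1},\tau,\tau^{-1}$. For instance, for $\eta\in\Omega^-$,
$$-\theta_-\partial(\eta b)=(-\theta_-\partial\eta)b+\eta\otimes\partial b,\qquad -\theta_-\partial(b\eta)=b(-\theta_-\partial\eta)+\tau(\partial b\otimes\eta).$$

By Subsection 2.3, the last two equations of (4.1) determine a bimodule $\partial$-connection $\nabla'$ on $\Omega^+$ and a bimodule $\bar\partial$-connection $\nabla''$ on $\Omega^-$. So (4.1) has exactly one solution, whose braidings are the direct sums of those of its four components. Covariance follows from that of $\theta_\pm,\partial,\bar\partial$ and Lemma 2.2(2). ∎

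Now let $g$ be real, so that $\langle\omega,\overline\eta\rangle=(\omega,\eta^*)$ is a Hermitian metric on each of $\Omega^\pm$. The *Chern connection* of $\Omega^+$ is the unique connection compatible with this Hermitian metric whose $(0,1)$-part is $\theta_-\bar\partial$ [BM1, Theorem 8.53]. The Chern connection of $\Omega^-$ is defined in the same way for the opposite complex structure.

**Proposition 4.2.** *If $g$ is real, then $\nabla_{\rm Ch}$ is the sum of the two Chern connections, and $T^\vee(\eta^*)=-T(\eta)^*$.*

*Proof.* Let $\nabla$ be the sum. It satisfies the first two equations of (4.1). Compatibility with the Hermitian metrics means that
$$d(\omega,\eta^*)=(\nabla\omega,\eta^*)+(\omega,(\nabla\eta)^\dagger)$$
for $\omega,\eta$ of equal type. For opposite types all three terms vanish by (1.1). Hence $\nabla^\vee(\eta^*)=(\nabla\eta)^\dagger$.

Since $\wedge(\xi^\dagger)=-(\wedge\xi)^*$, we get $T^\vee(\eta^*)=-T(\eta)^*$. Thus $T^\vee$ has no $(1,1)$-component either, and Proposition 4.1 applies. ∎

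### 4.2. Torsion and the fundamental forms

For the rest of this section $\nabla=\nabla_{\rm Ch}$. The next result is the counterpart of the classical relation between the Chern torsion and the differential of the fundamental form.

**Proposition 4.3.** *We have*
$$T|_{\Omega^+}=0\iff\partial\kappa_-=0,\qquad T|_{\Omega^-}=0\iff\bar\partial\kappa_+=0,$$
$$T^\vee|_{\Omega^+}=0\iff\partial\kappa_+=0,\qquad T^\vee|_{\Omega^-}=0\iff\bar\partial\kappa_-=0.$$

*Proof.* Both $\nabla$ and $\nabla^\vee$ preserve types, so Lemma 2.2(1) holds for $g_+$ and $g_-$ separately. Take the wedge product of the three legs and substitute $\wedge\nabla=T+d$ and $\wedge\nabla^\vee=T^\vee-d$. This gives
$$d(g^1_\pm\wedge g^2_\pm)=T^\vee(g_\pm^1)\wedge g_\pm^2+g^1_\pm\wedge T(g^2_\pm).$$

By Proposition 4.1, both $T$ and $T^\vee$ map $\Omega^+$ into $\Omega^{(2,0)}$ and $\Omega^-$ into $\Omega^{(0,2)}$. Separating bidegrees yields
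$$\partial(g^1_-\wedge g^2_-)=g_-^1\wedge T(g_-^2),\qquad \bar\partial(g^1_-\wedge g^2_-)=T^\vee(g_-^1)\wedge g_-^2.$$

The product $\Omega^-\otimes\Omega^{(2,0)}\to\Omega^{(2,1)}$ is injective. So $\partial\kappa_-=0$ if and only if $g_-^1\otimes T(g_-^2)=0$. Contracting with $\omega\in\Omega^+$ turns this tensor into $T(\omega)$, so its vanishing is equivalent to $T|_{\Omega^+}=0$.

The second equation is treated in the same way, using $\Omega^{(0,2)}\otimes\Omega^+\cong\Omega^{(1,2)}$. Passing to the opposite complex structure gives the statements about $\kappa_+$. ∎

### 4.3. Metric compatibility

We say that a bimodule connection *descends to two-forms* if $(\mathrm{id}\otimes\wedge)\nabla$ vanishes on the kernel of $\wedge:\Omega^1\otimes\Omega^1\to\Omega^2$.

**Proposition 4.4.** *The tensor $\mathfrak M$ of $\nabla_{\rm Ch}$ maps $\Omega^\pm$ into $\Omega^\pm\otimes\Omega^\pm$. Moreover:*

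1. *If $g$ is quantum symmetric and $\nabla_{\rm Ch}$ descends to two-forms, then $\mathfrak M=0$.*
2. *If both pairings $\Omega^\pm\otimes\Omega^\mp\to B$ are bijective, then $\mathfrak M=0$ if and only if $\partial\dim_+=0$ and $\bar\partial\dim_-=0$. For real $g$, this means $d\dim_\pm=0$.*

*Proof.* We have $-\tau\theta_+=\theta_-$. By (4.1), it follows that $\sigma\nabla''^\vee=\nabla''$ on $\Omega^+$ and $\sigma\nabla'^\vee=\nabla'$ on $\Omega^-$. This proves the first assertion. The same computation shows that $\sigma^\vee\nabla-\nabla^\vee$ maps $\Omega^\pm$ into $\Omega^\pm\otimes\Omega^\pm$. The proof of (2.2) applies to $g_\pm$ separately and gives
$$\nabla g_\pm=(\mathfrak M\otimes\mathrm{id})g_\pm\in\Omega^\pm\otimes\Omega^\pm\otimes\Omega^\mp. \tag{4.2}$$

By factorizability, $\mathrm{id}\otimes\wedge$ is injective on the direct sum of these two spaces. Under the hypotheses of (1) it kills $\nabla g$, so $\nabla g=0$.

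For (2), apply (2.3) to $g_+$. The left side lies in $\Omega^+$ by (4.2), and the last term on the right lies in $\Omega^-$. Therefore
$$(\mathrm{id}\otimes(\,,\,))\nabla g_+=\partial\dim_+,\qquad\text{and likewise}\qquad(\mathrm{id}\otimes(\,,\,))\nabla g_-=\bar\partial\dim_-.$$
When the pairings are bijective, these contractions are injective on the spaces in (4.2). For real $g$ the elements $\dim_\pm$ are self-adjoint, which gives the last statement. ∎

## 5. Levi-Civita connection and Kähler structures

We now combine the preceding results.

**Theorem 5.1.** *Let $\Omega^{(\bullet,\bullet)}$ be a factorizable complex structure on a $*$-algebra $B$, and let $g$ be a metric satisfying (1.1).*

1. *A type-preserving connection with zero torsion and zero cotorsion exists if and only if $d\kappa_+=d\kappa_-=0$. It is then unique and equals $\nabla_{\rm Ch}$. If $g$ is real, the sum of the Chern connections is torsionless if and only if $d\kappa_+=d\kappa_-=0$.*
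2. *A type-preserving Levi-Civita connection exists if and only if $d\kappa_+=d\kappa_-=0$ and the tensor $\mathfrak M$ of $\nabla_{\rm Ch}$ vanishes. It is then unique and equals $\nabla_{\rm Ch}$.*
3. *Suppose that the data are $A$-covariant, and let $Z$ be any $*$-Galois object for $A$. Then $(\nabla_{\rm Ch})_Z$ is the connection $\nabla_{\rm Ch}$ of $(\Omega_Z^{(\bullet,\bullet)},g_Z)$. For real $g$ it is the sum of the Chern connections of $\Omega^\pm_Z$. The conditions in (1) and in (2) hold for $g_Z$ if and only if they hold for $g$. Deformation is a bijection between the covariant Levi-Civita connections of $g$ and those of $g_Z$.*

*Proof.* (1) A type-preserving connection with $T=T^\vee=0$ equals $\nabla_{\rm Ch}$ by Proposition 4.1. By Proposition 4.3, $\nabla_{\rm Ch}$ has $T=T^\vee=0$ exactly when both forms are closed. For real $g$, Proposition 4.2 shows that $T=0$ already implies $T^\vee=0$.

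(2) Let $\nabla$ be a Levi-Civita connection. Then
$$0=T(\omega b)-T(\omega)b=(\wedge\sigma+\wedge)(\omega\otimes db),$$
so $\wedge\sigma=-\wedge$. By (2.2) we also have $\nabla=\sigma\nabla^\vee$. Hence $\wedge\nabla^\vee=-\wedge\nabla=-d$, that is, $T^\vee=0$. If $\nabla$ is type-preserving, part (1) gives $\nabla=\nabla_{\rm Ch}$ and $d\kappa_\pm=0$. The converse follows from (1) and (2.2).

(3) The connection $\nabla_{\rm Ch}$ is covariant, so it can be deformed. By Proposition 3.3, its deformation has the properties that characterize $\nabla_{\rm Ch}$ in Proposition 4.1. For real $g$ the metric $g_Z$ is real, so Proposition 4.2 applies to it. Finally, $d\kappa_\pm$, $T$ and $\mathfrak M$ commute with deformation, and an equivalence sends only the zero map to zero. ∎

**Remark 5.2.** The hypotheses of [BG, Theorem 6.6] imply the conditions of part (2). Its conclusion is part (3) for the Galois objects of Example 3.4. The uniqueness in parts (1) and (2) holds among all type-preserving connections, covariant or not. We make no general claim about connections that mix types.

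### 5.1. The Kähler condition and its limits

Theorem 5.1 and Proposition 4.4 give the following corollary.

**Corollary 5.3.** *In the setting of Theorem 5.1, assume one of the following:*

- *$g$ is quantum symmetric and $\nabla_{\rm Ch}$ descends to two-forms;*
- *$g$ is real, the pairings $\Omega^\pm\otimes\Omega^\mp\to B$ are bijective, and $d\dim_\pm=0$.*

*Then $\nabla_{\rm Ch}$ is a Levi-Civita connection if and only if $d\kappa_\pm=0$.*

On a classical manifold every connection descends to two-forms, so the first case contains the classical theorem. By Theorem 5.1(3), the Kähler manifolds of [BG, Theorem 6.15] may then be deformed by any $*$-Galois object.

The next example shows that closedness alone does not suffice. Its case $\rho=1$ is the periodic version of the lattice complex structure of [BM2].

**Example 5.4.** Let $B$ be the algebra of functions on $\mathbb Z/N$, with $N\ge3$. Put $(Rb)(k)=b(k+1)$ and fix a strictly positive $\rho\in B$. Let $\Omega^\bullet$ be generated over $B$ by $e\in\Omega^+$ and $f\in\Omega^-$, with $e^*=-f$ and
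$$eb=(Rb)e,\qquad fb=(R^{-1}b)f,\qquad e\wedge e=f\wedge f=0,\qquad f\wedge e=-\rho\, e\wedge f.$$
Then $\Omega^2=\Omega^{(1,1)}$ is free on $e\wedge f$, and $\Omega^3=0$.

Let $d$ be the graded commutator with $e+f$. The square of $e+f$ is central, so $d^2=0$. The elements $\delta_k\,d\delta_{k\pm1}$, where $\delta_k$ is the indicator function of $k$, span $\Omega^1$. We obtain a $*$-differential calculus with a factorizable complex structure. Define
$$g=-e\otimes f-\rho^{-1}f\otimes e,\qquad (e,f)=-R\rho,\qquad (f,e)=-1,\qquad (e,e)=(f,f)=0.$$
This metric is real, quantum symmetric and positive definite. The form $\kappa_\pm=-\sqrt{-1}\,e\wedge f$ is central, real and closed, and it is a basis of $\Omega^2$. It is thus a Kähler form in the sense of [OB], covariance aside.

Suppose that some bimodule connection, type-preserving or not, satisfies $\nabla g=0$. Then $\nabla=\sigma\nabla^\vee$, and comparing the left Leibniz rules gives $\sigma\sigma^\vee=\mathrm{id}$. Since $\Omega^1\otimes\Omega^1$ is finite-dimensional, $\sigma^\vee=\sigma^{-1}$. Hence $\sigma^\vee\nabla=\nabla^\vee$.

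Now (2.3), applied to $g$, shows that $(g^1,g^2)=R\rho+\rho^{-1}$ is constant. This fails if $\rho(0)=2$ and $\rho=1$ elsewhere. For that choice, $g$ has no Levi-Civita connection.

### 5.2. Galois deformations of the Heckenberger–Kolb calculi

Let $G$ be a compact, simply connected, simple Lie group with complexified Lie algebra $\mathfrak g$, and let $0<q<1$. Fix a simple root $\alpha_x$ with coefficient $1$ in the highest root. Let $U_q(\mathfrak l_S)\subseteq U_q(\mathfrak g)$ be generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\ne x$.

Put $A=\mathcal O_q(G)$, let $H=\mathcal O_q(L_S)$ be its quotient dual to $U_q(\mathfrak l_S)$, and put $B=A^{{\rm co}H}=\mathcal O_q(G/L_S)$. Both $A$ and $H$ are cosemisimple. We use the following known facts about the Heckenberger–Kolb calculus $\Omega^\bullet$ on $B$.

- **(a)** It is a covariant $*$-calculus with a factorizable covariant complex structure ([HK2], [Mat1]). It has a real covariant metric $g_0$ [BGKO].
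- **(b)** Let $V=\Omega^1/B^+\Omega^1$, where $B^+=B\cap\ker\epsilon$. Takeuchi's equivalence identifies $(\Omega^1)^{\otimes n}$ with $A\square_HV^n$, where $V^n$ is the $n$-th tensor power over $\mathbb C$ and $B$ acts on the first leg from both sides. Covariant bimodule maps correspond to $H$-comodule maps, and $db$ corresponds to $b_{(1)}\otimes_{\mathbb C}[db_{(2)}]$. See [BGKO, Section 2].
- **(c)** $V=V^+\oplus V^-$ is a sum of two simple comodules, corresponding to $\Omega^\pm$. The coefficient of $\alpha_x$ is $1$ in all weights of one summand and $-1$ in all weights of the other [HK2].
- **(d)** $E_x$ lies in the quantum tangent space. That is, there is a linear functional $\phi$ on $V$ with $\phi([db])=\langle E_x,b\rangle$ for all $b\in B$ ([HK1], [HK2, Section 3.2]).

**Theorem 5.5.** *Let $Z$ be any unitary Galois object for $\mathcal O_q(G)$. This includes $Z=\mathcal O_q(G)$ and all twists by unitary $2$-cocycles.*

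1. *Every metric on $\Omega^1_Z$ is covariant and satisfies (1.1). The metrics are exactly $\lambda_+(g_{0,+})_Z+\lambda_-(g_{0,-})_Z$ with $\lambda_\pm\in\mathbb C^\times$.*
2. *There is exactly one bimodule connection on $\Omega^1_Z$.*
3. *This connection is the Levi-Civita connection of every metric. For every real metric, it is the sum of the Chern connections of $\Omega_Z^+$ and $\Omega_Z^-$.*

*Proof.* The coaction identifies $Z$ with $Z\square_AA$. It therefore identifies $B_Z$ with the $U_q(\mathfrak l_S)$-invariants of $Z$, and $(\Omega_Z^1)^{\otimes n}$ with $Z\square_HV^n$. Here $B_Z$ acts on the first leg from both sides. We write $g_0$ also for its deformation.

*Step 1: bimodule maps are covariant.* Let $\sum_k z_k\otimes_{\mathbb C}w_k\in Z\square_HV^n$ commute with $B_Z$, where the $w_k$ are linearly independent. Then each $z_k$ commutes with $B_Z$, so it is a scalar by Proposition A.2. Thus the central elements are the elements $1\otimes_{\mathbb C}w$ with $w$ an $H$-coinvariant vector. These are exactly the $A_Z$-coinvariant elements.

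Let $\psi:(\Omega^1_Z)^{\otimes m}\to(\Omega^1_Z)^{\otimes n}$ be a bimodule map. Applying $\mathrm{id}\otimes\psi$ to $m$ nested copies of $g_0$ gives a central, hence coinvariant, element. Contraction with the covariant pairing of $g_0$ recovers $\psi$ from this element. So $\psi$ is covariant.

By (c), no weight of $V^3$ is zero, since its coefficient of $\alpha_x$ is odd. Hence
$$(\Omega^1_Z)^{\otimes3}\text{ has no nonzero central or coinvariant element.} \tag{5.1}$$
This weight argument is the one used for covariant tensors in [BGKO].

*Step 2: metrics.* The element $g$ of a metric is central, and its pairing is a bimodule map. Both are covariant by Step 1. By (c), there are no nonzero comodule maps between $V^\pm\otimes_{\mathbb C}V^\pm$ and $\mathbb C$, which gives (1.1).

By Schur's lemma, the coinvariants of $V^\pm\otimes_{\mathbb C}V^\mp$ are spanned by the components of $g_0$. So $g$ has the stated form, and nondegeneracy forces $\lambda_\pm\ne0$. Conversely, rescaling the pairing of $g_0$ makes every such element a metric. This proves (1).

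*Step 3: $\partial$ and $\bar\partial$ are not inner.* Suppose that one of them has the form $b\mapsto[\zeta,b]$ with $\zeta\in\Omega^1_Z$. Taking adjoints shows that the other is $b\mapsto-[\zeta^*,b]$. Hence $db=[\zeta-\zeta^*,b]$.

By (b) and (d), the map $\mathrm{id}\otimes_{\mathbb C}\phi:Z\square_HV\to Z$ is $B_Z$-bilinear and sends $db$ to $E_x\triangleright b$. So $E_x\triangleright b=[y,b]$ for some $y\in Z$ and all $b\in B_Z$. This contradicts Proposition A.3.

*Step 4: uniqueness.* Proposition 4.1 provides one bimodule connection. Let $(\nabla_1,\sigma_1)$ and $(\nabla_2,\sigma_2)$ be any two. Their difference is left linear, so we may define
$$\xi=g_0^1\otimes(\nabla_1-\nabla_2)g_0^2,\qquad \psi(\omega)=g_0^1\otimes(\sigma_1-\sigma_2)(g_0^2\otimes\omega).$$
Since $g_0$ is central, $\psi:\Omega^1_Z\to(\Omega^1_Z)^{\otimes3}$ is a bimodule map, and
$$b\xi-\xi b=\psi(db)\qquad(b\in B_Z). \tag{5.2}$$

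By Step 1, $\psi$ comes from a comodule map $V\to V^3$. Suppose that it is nonzero. The comodules $V^\pm$ are simple and non-isomorphic, and $H$ is cosemisimple. So there is a covariant bimodule map $\chi:(\Omega_Z^1)^{\otimes3}\to\Omega_Z^1$ such that $\chi\psi$ is the projection onto $\Omega^+_Z$ or onto $\Omega^-_Z$. Applying $\chi$ to (5.2) makes $\partial$ or $\bar\partial$ inner, contrary to Step 3.

Hence $\psi=0$, and $\xi$ is central. By (5.1), $\xi=0$. Lemma 2.1 now gives $\nabla_1=\nabla_2$, which proves (2).

*Step 5: the Levi-Civita property.* Let $g$ be any metric. Its connection $\nabla_{\rm Ch}$ is covariant, and it is the connection of (2). The element $\nabla_{\rm Ch}g$ is coinvariant, so it vanishes by (5.1).

The forms $d\kappa_\pm$ are coinvariant elements of $\Omega_Z^3$, which is a quotient of $(\Omega_Z^1)^{\otimes3}$. The category of comodules is semisimple, so they lift to coinvariant elements and vanish too. Theorem 5.1(2) and Proposition 4.2 give (3). ∎

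**Example 5.6.** Take $G=SU(2)$, so that $B$ is the standard Podleś sphere. For every even $N$ with $4\le N\le q+q^{-1}$, there is $Q\in GL_N(\mathbb C)$ with $Q\overline Q=-1$ and $\operatorname{Tr}(Q^*Q)=q+q^{-1}$.

By [BDV, Section 5], $Q$ gives a unitary Galois object $Z$ such that $A_Z$ is the Hopf algebra of the free orthogonal quantum group $O_Q^+$. The fundamental representation is sent to one of dimension $N$, so $Z$ does not come from a cocycle. Theorem 5.5 gives the quantum sphere $B_Z$ a unique Levi-Civita connection.

## Appendix A. A commutant computation

We keep the notation of Subsection 5.2, and $Z$ is a unitary Galois object with $C^*$-norm $\|\cdot\|$. The algebra $U_q(\mathfrak g)$ acts on $Z$ by $h\triangleright z=z_{(0)}\langle h,z_{(1)}\rangle$, and we omit the symbol $\triangleright$. In the standard conventions, $K_i$ acts on a vector of weight $\nu$ by $q^{(\alpha_i,\nu)}$, the involution reverses weights, and
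$$E_i(yz)=E_i(y)K_i(z)+yE_i(z),\qquad (E_iz)^*=-F_i(z^*).$$

Let $\varpi_x$ be the fundamental weight for $\alpha_x$, and put $t=q^{(\alpha_x,\varpi_x)}\ne1$. Let $W\subseteq Z$ be the space of vectors of weight $\varpi_x$ killed by all the $E_i$. These vectors are also killed by $F_j$ for $j\neq x$. Hence
$$ubu'^*\in B_Z\qquad(u,u'\in W,\ b\in B_Z). \tag{A.1}$$

There are finite families $(u_k)$ and $(v_l)$ in $W$ with
$$\sum_ku_k^*u_k=1=\sum_lv_lv_l^*. \tag{A.2}$$
For $(u_k)$, take the highest weight column of the matrix $X$ of Example 3.5, for the representation of highest weight $\varpi_x$. For $(v_l)$, take the adjoints of the entries in the lowest weight column for the dual representation. By (A.2), an element $z$ with $Wz=0$ is zero.

Define
$$\Theta(y)=\sum_ku_k^*yu_k,\qquad Y=\{y\in Z:\ yu=u\Theta(y)\text{ for all }u\in W\}.$$
The map $\Theta$ is an instance of the Miyashita–Ulbrich action. It preserves weights. If $yu=uy'$ for all $u\in W$, then $y'=\Theta(y)$ by (A.2), so $y\in Y$.

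**Lemma A.1.** *For $y\in Y$ we have $\|\Theta(y)\|=\|y\|$. Moreover, $E_iy\in Y$ and $E_i\Theta(y)=t^{\delta_{ix}}\Theta(E_iy)$.*

*Proof.* The first identity in (A.2) gives $\|\Theta(y)\|\le\|y\|$. The second gives $y=\sum_lv_l\Theta(y)v_l^*$, and hence the reverse inequality. Applying $E_i$ to $yu=u\Theta(y)$ gives $t^{\delta_{ix}}E_i(y)u=uE_i\Theta(y)$, which proves the rest. ∎

**Proposition A.2.** *The commutant $C$ of $B_Z$ in $Z$ is $\mathbb C1$.*

*Proof.* Since $B_Z$ consists of the $U_q(\mathfrak l_S)$-invariants and is $*$-closed, $C$ is a $*$-closed $U_q(\mathfrak l_S)$-submodule. For $y\in C$, $u\in W$ and $b\in B_Z$, equation (A.1) gives
$$ub\,\Theta(y)=\sum_k(ubu_k^*)yu_k=yub.$$
Taking $b=1$ shows that $y\in Y$. Then $ub\Theta(y)=u\Theta(y)b$ for all $u\in W$, so $\Theta(y)\in C$.

Let $C_{\nu,n}$ be the space of elements of $C$ of weight $\nu$ that are killed by every monomial of length $n$ in the $E_i$. These spaces span $C$, and Lemma A.1 shows that they are stable under $\Theta$.

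They are also finite-dimensional. Indeed, a nonzero vector of weight $\nu$ in the isotypic component of highest weight $\mu$ is raised to a nonzero highest weight vector by a monomial of length $\operatorname{ht}(\mu-\nu)$. So only the finitely many $\mu\geq\nu$ with $\operatorname{ht}(\mu-\nu)<n$ contribute to $C_{\nu,n}$, and each has finite multiplicity in $Z$.

It follows that the isometry $\Theta$ maps the unit ball of $C_{\nu,n}$ onto itself. Let $m$ be the maximum of $\|E_xy\|$ on this ball. By Lemma A.1,
$$\|E_x\Theta(y)\|=t\|\Theta(E_xy)\|=t\|E_xy\|.$$
Hence $m=tm$, so $m=0$. Thus $E_xC=0$, and taking adjoints gives $F_xC=0$.

Therefore $C$ is a $U_q(\mathfrak g)$-submodule whose weights are all orthogonal to $\alpha_x$. Its set of weights is Weyl invariant, and the Weyl orbit of $\alpha_x$ spans the weight space because $\mathfrak g$ is simple. So all weights of $C$ are zero. Hence $C$ consists of coinvariant elements, which are scalars. ∎

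**Proposition A.3.** *There is no $y\in Z$ with $E_xb=[y,b]$ for all $b\in B_Z$.*

*Proof.* Suppose that such a $y$ exists. Elements of $B_Z$ have weight zero, so we may replace $y$ by its component of weight $\alpha_x$. Applying $E_x$ to $\sum_ku_k^*u_k=1$ gives $\sum_kE_x(u_k^*)u_k=0$.

For $u\in W$ and $b\in B_Z$, equation (A.1) gives
$$[y,ubu_k^*]=E_x(ubu_k^*)=t^{-1}uE_x(b)u_k^*+ubE_x(u_k^*).$$
Multiply on the right by $u_k$ and sum over $k$. We obtain
$$yub-ub\Theta(y)=t^{-1}uE_x(b).$$
The case $b=1$ shows that $y\in Y$. The general case then reads $u[\Theta(y),b]=t^{-1}u[y,b]$ for all $u\in W$.

So $\Theta(y)-t^{-1}y$ commutes with $B_Z$. It has weight $\alpha_x$, so it is zero by Proposition A.2. Since $\Theta$ is isometric on $Y$ and $t\ne1$, we get $y=0$. Hence $E_xB_Z=0$.

Now take a nonzero $u'\in W$. For all $u\in W$ we have $0=E_x(uu'^*)=-u(F_xu')^*$, so $F_xu'=0$. This is impossible for a nonzero highest weight vector of weight $\varpi_x$. ∎
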